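\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sP}{\mathsf{p}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A combinatorial formula for the affine Kostka--Foulkes polynomials\\
of orthogonal, symplectic and twisted types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

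\begin{abstract}
We give a positive combinatorial formula for Lusztig's $t$-analogues of weight
multiplicities in the affine types $B_l^{(1)}$, $C_l^{(1)}$, $D_l^{(1)}$,
$A_{2l}^{(2)}$, $A_{2l-1}^{(2)}$ and $D_{l+1}^{(2)}$. It holds in every rank
and for all dominant weights of positive level, apart from a few weights of
level at most two for which we obtain an infinite product. The formula is a sum
over rigged configurations without periods. It is derived from a constant term
identity by peeling off the periods.
\end{abstract}

\section{Introduction}

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra and let $\lambda,\mu$ be
dominant weights. When Kostant's partition function is graded by the number of
parts, the multiplicity of $\mu$ in the irreducible module of highest weight
$\lambda$ becomes a polynomial $K_{\lambda\mu}(t)$. In finite type this is
Lusztig's analogue of the weight multiplicity \cite{Lu}. For $\mathfrak{sl}_l$
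it is a Kostka--Foulkes polynomial, which counts tableaux \cite{LS} or rigged
configurations \cite{KR} according to a statistic. Positive rules in the other
finite classical types are much more recent; see Choi, Kim and Lee \cite{CKL}
and Gerber, Ion, Lecouvey and Lenart \cite{GILL}.

For affine $\mathfrak g$, these polynomials were studied by Viswanath \cite{V1}
and by Braverman and Finkelberg \cite{BF}, who related them to the double affine
Grassmannian. Slofstra \cite{Sl} identified them with the Poincar\'e polynomials
of a filtration, so their coefficients are nonnegative. This leaves the problem
of finding objects which these coefficients count. Product formulas are known
for the basic module in the simply laced and twisted types \cite{V1,SV}, and for
certain weights of $A_1^{(1)}$ at levels $2$ and $4$ \cite{V2}. We are not aware
of a positive rule valid for general weights in any of the types considered
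below.

We solve this problem for the six families
\[
B_l^{(1)},\quad C_l^{(1)},\quad D_l^{(1)},\quad A_{2l}^{(2)},\quad
A_{2l-1}^{(2)},\quad D_{l+1}^{(2)}.
\]
We attach to $(\lambda,\mu)$ an explicit finite set of rigged configurations on
a path graph, whose length $r$ is determined by the level. Theorem \ref{Th_main}
states that
\[
K_{\lambda\mu}(t)=\sum_{R\text{ aperiodic}}t^{\ch(R)}
\]
whenever $r\geq1$. The case $r=0$ occurs only at levels $1$ and $2$, and there
Proposition \ref{Prop_low} gives an infinite product. The exceptional types are
not considered.

The notion of period is adapted from the work of Jacon and Lecouvey \cite{JL} on
higher level Fock spaces. They remove from a symbol a packet of entries, one of
each residue, which the affine weight does not detect. By repeating this they
separate a core from a part of level zero. Our periods are packets of strings
which meet every vertex of the path and which the weight does not detect. The
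generating series of all our rigged configurations is that of the
$K_{\lambda\mu}(t)$ multiplied by an infinite product. Peeling off the periods
divides by this product without introducing any sign. In type $A_{2l-1}^{(2)}$
some of the periods have to be bent near one end of the path.

Several other ideas are borrowed. We use Jing's vertex operator \cite{Ji}, two
Hall--Littlewood identities of Warnaar \cite{W1,W2}, and repeated reflections
between two boundary states as in \cite{BBNV}. The exchange of level and rank is
a form of the duality of \cite{Ha}; its counterpart in finite type is the Howe
duality used in \cite{GILL}. The factorization in Lemma \ref{Lem_fact} follows
Mozgovoy \cite{Mo}, who treated quivers. Proposition \ref{Prop_MN} is an
analogue of the ``$M=N$'' conjecture of \cite{HKOTY}, which was treated by Di
Francesco and Kedem by means of $Q$-systems \cite{DK}. Our proof is different,
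and at a fork of the Dynkin diagram the statement itself needs a correction.

Section 2 defines the rigged configurations and their periods. In Section 3 we
express the $K_{\lambda\mu}(t)$ by a fermionic sum with signs. The negative
vacancy numbers are eliminated from this sum in Section 4. Section 5 contains
the peeling procedure and the main theorem.

\section{Preliminaries on rigged configurations and their periods}

\subsection{Roots and weights}

Consider the real vector space with basis $\eps_1,\ldots,\eps_l,\delta,\Lambda$.
The $\eps_c$ are orthonormal and orthogonal to the isotropic vectors
$\delta,\Lambda$, and $(\delta,\Lambda)=1$. Write $\gamma_c=(\gamma,\eps_c)$. Put
\[
\zeta_0=\eps_l,\qquad\zeta_1=\delta/2-\eps_1,
\]
and let $\sigma_j$ be the reflection in $\zeta_j$. Choose a \emph{type}
$X_j\in\{B,C,D\}$ for each of the two \emph{ends} $j=0,1$. We assume that $l$
exceeds the number of ends of type $D$. The simple roots are the
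$\eps_c-\eps_{c+1}$ and one more root at each end. This root is $\zeta_j$ in type
$B$ and $2\zeta_j$ in type $C$. In type $D$ it is $\eps_{l-1}+\eps_l$ for $j=0$
and $\delta-\eps_1-\eps_2$ for $j=1$. We get the following algebras \cite{Kac}.
\[
\begin{array}{c|cccccc}
(X_0,X_1)&(B,D)&(C,C)&(D,D)&(B,C)&(D,C)&(B,B)\\\hline
\mathfrak g&B_l^{(1)}&C_l^{(1)}&D_l^{(1)}&A_{2l}^{(2)}&A_{2l-1}^{(2)}&D_{l+1}^{(2)}
\end{array}
\]

Set $x_c=\ee^{\eps_c}$ and $u=\ee^{-\delta/2}$. With $k$ running over $\Z_{\geq0}$, let
\begin{gather*}
\cR(v,v')=\{u^{2k}v'/v,\ u^{2k+2}v/v',\ u^{2k}/(vv'),\ u^{2k+2}vv'\},\\
\cR_0(v)=\{u^{2k}/v,\ u^{2k+2}v\},\qquad\cR_1(v)=\{u^{2k+1}v,\ u^{2k+1}/v\}.
\end{gather*}
The monomials $\ee^{-\alpha}$, for $\alpha$ a positive real root, are the elements
of $\cR(x_c,x_d)$ for $c<d$, those of $\cR_j(x_c)$ if $X_j=B$, and the squares of
those of $\cR_j(x_c)$ if $X_j=C$. The positive imaginary roots are the $k\delta$,
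$k\geq1$, with multiplicity $l$, except in two cases. For $(D,C)$ the
multiplicity is $l-1$ when $k$ is odd. For $(B,B)$ there are also the roots
$(k-\hf)\delta$, with multiplicity $1$. The Weyl vector satisfies
$(\rho,\zeta_j)=\hf,1,0$ for $X_j=B,C,D$ respectively.

Let $W$ be the Weyl group. By definition,
\[
K_{\lambda\mu}(t)=\sum_{w\in W}\det(w)\,\wp\big(w(\lambda+\rho)-\mu-\rho\big),
\qquad
\sum_\beta\wp(\beta)\ee^{-\beta}=\prod_{\alpha>0}(1-t\ee^{-\alpha})^{-\mathrm{mult}\,\alpha}.
\]
We define $\wp^\circ$ and $K^\circ_{\lambda\mu}$ in the same way, but ignoring the
two exceptions above. Put
$\mathbf K=\sum_kK_{\lambda+k\delta,\mu}(t)u^{2k}$, where $k$ runs over $\hf\Z$ for
$(B,B)$ and over $\Z$ otherwise, and define $\mathbf K^\circ$ similarly. Then
\begin{equation}\label{KK}
\mathbf K^\circ=\mathbf K/(tu^2;u^4)_\infty\ \text{ for }(D,C),\qquad
\mathbf K^\circ=(tu;u^2)_\infty\mathbf K\ \text{ for }(B,B),\qquad
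\mathbf K^\circ=\mathbf K\ \text{ otherwise.}
\end{equation}

\subsection{Colours and configurations}\label{sub_conf}

Fix dominant integral weights $\lambda,\mu$ of positive level. We assume that
$\lambda-\mu$ lies in the root lattice, since otherwise $K_{\lambda\mu}=0$. At an
end of type $D$, the reflection $\sigma_j$ is a diagram automorphism. Applying it
to both weights if necessary, we assume $(\mu,\zeta_j)\geq0$ for $j=0,1$. Let
$\lambda^+$ be the image of $\lambda$ under those $\sigma_j$ for which
$(\lambda,\zeta_j)<0$.

Let $\kappa_j\in\{0,\hf\}$ be the fractional part of $(\mu,\zeta_j)$. The
\emph{kind} of the end $j$ is $X_j$ if $\kappa_j=0$, and $X_j'$ if $\kappa_j=\hf$.
The possible kinds are $C,B,B',D,D'$. Set
\[
r=\hf(\mu,\delta)-\kappa_0-\kappa_1\in\Z_{\geq0},\qquad a_c(\mu)=\mu_c-\kappa_0 .
\]
Then $r\geq a_1(\mu)\geq\cdots\geq a_l(\mu)\geq0$ are integers, and the same holds
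for $\lambda^+$. The integers $0,\ldots,r$ are the \emph{colours}. We identify
the colours $0$ and $r$ with the ends $0$ and $1$; the others are \emph{inner}.
We write $b\sim a$ when $a,b$ are consecutive colours. Let $n/2$ be the
coefficient of $\delta$ in $\lambda^+-\mu$, and put
\[
w_a=\#\{c\mid a_c(\mu)=a\},\qquad
n_a=n+\sum_{c=1}^l\Big(\max\big(a_c(\lambda^+)-a,0\big)-\max\big(a_c(\mu)-a,0\big)\Big).
\]

Assume $r\geq1$ for the rest of this section. A \emph{configuration} is a tuple of
partitions $\nu=(\nu^0,\ldots,\nu^r)$ with $|\nu^a|=n_a$. The parts of $\nu^a$ are
the \emph{strings} of colour $a$. Let $m_i^a$ be the number of those of length
$i$, and $k_i^a$ the number of those of length at least $i$. Define
\[
\cc(\nu)=\frac12\sum_{a=1}^r\sum_{i\geq1}(k_i^{a-1}-k_i^a)^2,\qquad
p_i^a=w_a+\sum_{b\sim a}\sum_{h=1}^i(k_h^b-k_h^a)\quad(i\geq0).
\]
The $p_i^a$ are the \emph{vacancy numbers}, and $\nu$ is \emph{admissible} if they
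are all nonnegative. We have $\sum_ap_i^a=l$, and
$p_i^a=\#\{c\mid a_c(\lambda^+)=a\}$ for $i$ large. For $i\geq1$ and $a'<r$,
\begin{equation}\label{conv}
p_{i-1}^a-2p_i^a+p_{i+1}^a=\sum_{b\sim a}(m_i^a-m_i^b),\qquad
m_i^{a'}-m_i^{a'+1}=\sum_{b\leq a'}(p_{i-1}^b-2p_i^b+p_{i+1}^b).
\end{equation}

\subsection{Riggings}

A \emph{run} of colour $a$ is a maximal interval of integers $i\geq0$, finite or
not, on which $p_i^a>0$.

\begin{Def}\label{Def_RC}
A \emph{rigged configuration} is an admissible configuration together with the
following data.
\begin{enumerate}
\item For each colour $a$ and length $i$, a multiset of $m_i^a$ numbers, the
\emph{riggings} of the corresponding strings. They are chosen according to the
table below, where $p=p_i^a$. ``Paired'' means that each value occurs an even
number of times.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
a&i\text{ odd}&i\text{ even}\\\hline
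\text{inner}&0,1,\ldots,p&0,1,\ldots,p\\
C&0,1,\ldots,p,\text{ paired}&0,1,\ldots,p,\text{ paired}\\
B&\hf,\tfrac32,\ldots,p+\hf,\text{ paired except for }p+\hf&0,1,\ldots,p,\text{ paired except for }0\\
B'&\hf,\tfrac32,\ldots,p+\hf&0,1,\ldots,p\\
D&\hf,\tfrac32,\ldots,p-\hf,\text{ paired}&0,1,\ldots,p,\text{ paired except for }0\text{ and }p\\
D'&\hf,\tfrac32,\ldots,p-\hf&0,1,\ldots,p
\end{array}
\]
\item For each end $j$ of kind $D$, a sign on each of its runs. The product of
these signs must be $-1$ if $(\lambda,\zeta_j)<0$, and $+1$ otherwise.
\end{enumerate}
The \emph{charge} $\ch(R)$ of a rigged configuration $R$ is $\cc(\nu)$ plus the
sum of all its riggings. We denote by $\RC(\lambda,\mu)$ the finite set of
rigged configurations.
\end{Def}

\subsection{Periods in a rigged configuration}

\begin{Def}\label{Def_per}
If no end has type $C$, a \emph{straight period} of even length $i$ consists of
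one string of length $i$ and rigging $0$ in each colour. If some end has type $C$,
a straight period of length $i\geq1$ consists of two strings of length $i$ in
each colour. Their riggings are $\hf$ if $i$ is odd and the colour is an end of
type $B$ or $D$, and $0$ otherwise.

For $(D,C)$, $i$ odd and $1\leq a\leq r$, the \emph{bent period} of length $i$ at
$a$ consists of the following strings, all with rigging $0$:
\begin{itemize}
\item two strings of length $i$ in each colour $b\geq a$;
\item one string of length $i+1$ and, if $i>1$, one of length $i-1$ in each colour $b<a$.
\end{itemize}
We say that $R$ \emph{contains} a period if the strings of this period occur in
$R$. For a bent period we also require
\begin{equation}\label{bent}
m_i^b=p_{i-1}^b=p_{i+1}^b=0\quad\text{and}\quad p_i^b=\delta_{b,a-1}\qquad\text{for all }b<a,
\end{equation}
and, if $a=1$ and the end $0$ has kind $D$, that the run $\{i\}$ has sign $+$.
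Finally, $R$ is \emph{aperiodic} if it contains no period.
\end{Def}

For each possible length $i$, let $T_i$ be the operation of adding a straight
period of length $i$, with one exception. For $(D,C)$, $i$ odd and $p_i^0=0$, it
adds the bent period at the smallest colour $a$ with $p_i^a>0$. If this creates a
run which needs a sign, that sign is $+$.

\begin{lemma}\label{Lem_T}
The map $T_i$ is a bijection from $\RC(\lambda,\mu)$ onto the set of elements of
$\RC(\lambda+k\delta,\mu)$ containing a period of length $i$. Here $k=i$ if some
end has type $C$, and $k=i/2$ otherwise. It increases the charge by $1$ for
$(B,C)$ and $(D,C)$ when $i$ is odd, and preserves it in all other cases.
\end{lemma}

\begin{proof}
Adding or deleting a straight period changes neither $\cc$ nor the vacancy
numbers, and it respects the pairing conditions. So we only have to examine the
bent periods.

Suppose that $i$ is odd and that the smallest colour $a$ with $p_i^a>0$ is
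positive. No rigging is available in colour $0$ and length $i$, so $m_i^0=0$. By
(\ref{conv}), we get $m_i^b=0$ for $b\leq a$ and $p_{i\pm1}^b=0$ for $b<a$. Since
$k_h^a-k_h^{a-1}=\sum_{b<a}(p_h^b-p_{h-1}^b)$, this difference is zero for
$h=i,i+1$. The bent period turns these two differences into $1$ and $-1$, and
changes no other difference. Hence $\cc$ and $p_i^{a-1}$ increase by $1$, $p_i^a$
decreases by $1$, and the other vacancy numbers are unchanged. The only strings
of colour $a$ and length $i$ are the two new ones. So the result is a rigged
configuration satisfying (\ref{bent}).

Conversely, deleting a bent period contained in $R$ gives a rigged configuration
whose image under $T_i$ is $R$. Moreover $R$ contains at most one period of length
$i$, up to equal strings: the number $m_i^0$ tells whether it is straight or bent,
and (\ref{bent}) determines $a$.
\end{proof}

\begin{Exa}\label{Exa}
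In both examples $r=1$ and $n_0=n_1=2$.
\begin{enumerate}
\item Take $\mathfrak g=D_l^{(1)}$, $\mu=2\Lambda$ and $\lambda=\mu+\delta$, so
$(w_0,w_1)=(l,0)$. For $\nu=((2),(2))$ the string of colour $0$ has rigging $0$ or
$l$, and the first choice is a period. For $\nu=((1,1),(2))$ we have $\cc(\nu)=1$
and two equal riggings in $\{\hf,\ldots,l-\frac32\}$. No other $\nu$ can be rigged.
The aperiodic elements give $t^l+t^2+t^4+\cdots+t^{2l-2}$. For
$\lambda=\mu+2\eps_1=\sigma_1(\mu+\delta)$, the sign condition excludes
$((2),(2))$ and the term $t^l$ disappears.
\item Take $\mathfrak g=A_{2l-1}^{(2)}$, $\mu=2\Lambda+\sum_c\eps_c$ and
$\lambda=\mu+\delta$, so $(w_0,w_1)=(0,l)$. Then $\nu=((2),(1,1))$, with two equal
riggings in $\{0,\ldots,l-1\}$. The choice $0$ is a bent period, and the others
give $t^3+t^5+\cdots+t^{2l-1}$.
\end{enumerate}
\end{Exa}

\section{Vertex operators on the bosonic Fock space}

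In this section and the next one the setting is slightly more general. An end of
type $D$ for which $(\mu,\zeta_j)$ is a positive integer may be declared of a sixth
kind $D''$; this means that we take $\kappa_j=1$. The weight $\lambda=\lambda^+$ is
only required to satisfy
\[
\lambda-\mu\in\textstyle\sum_c\Z\eps_c+\Z\delta/2,\qquad r\geq a_1(\lambda)\geq\cdots\geq a_l(\lambda)\geq0 .
\]
We allow $r=0$.

\subsection{Series attached to the ends}

We work over $\mathbb K=\mathbb Q(t^{1/2})$ and put $\tau=t^{-1}$. Let
$(z)_\infty=\exp\big(-\sum_{s\geq1}\frac{z^s}{s(1-t^s)}\big)$ and
$(z)_p=(z)_\infty/(t^pz)_\infty$ for $p\in\Z$. Exchanging $t$ and $\tau$ turns
$(z)_\infty$ into $1/(tz)_\infty$.

To each kind we attach the polynomials $\omega,\pi$ of the table below. Observe
that $\hf\deg\omega_j=\kappa_j+(\rho,\zeta_j)$. Put $f(z)=\pi(z)/\omega(z)$ and
$\bar f(z)=\pi(\tau z)/\omega(z)$, and write
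\[
(1-\tau z^2)f(\tau^{1/2}z)=(1+\sa z)(1+\sbb z),\qquad
(1-tz^2)\bar f(t^{1/2}z)=(1+\bar\sa z)(1+\bar\sbb z).
\]
Define
\[
\begin{array}{lll}
g_i(z)=(t\sa z)_\infty(t\sbb z)_\infty,&1/\bar g_i(z)=(\bar\sa z)_\infty(\bar\sbb z)_\infty&\text{for $i$ odd},\\[2pt]
g_i(z)=(tz)_\infty(t\sa\sbb z)_\infty,&1/\bar g_i(z)=(z)_\infty(\bar\sa\bar\sbb z)_\infty&\text{for $i$ even}.
\end{array}
\]
For an inner colour we set $g_i(z)=(tz)_\infty$ and $1/\bar g_i(z)=(z)_\infty$. In
all cases let
\[
\varphi_i(p;z)=g_i(t^pz)\bar g_i(z)=\sum_m\varphi_i(p,m)z^m\qquad(p\in\Z).
\]
Thus $\varphi_i(p,m)$ is a polynomial in $t^p$ of degree at most $m$, and it is
zero for $m<0$. For an inner colour $\varphi_i(p;z)=1/(z)_{p+1}$. For the ends we
find the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc|ll}
&\omega&\pi&\sa,\sbb&\bar\sa,\bar\sbb&1/\varphi_i(p;z),\ i\text{ odd}&1/\varphi_i(p;z),\ i\text{ even}\\\hline
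C&1-z^2&1-tz^2&1,-1&1,-1&(z)_{p+1}(-z)_{p+1}&(z)_{p+1}(-z)_{p+1}\\
B&1+z&1+tz&t^{1/2},-\tau^{1/2}&t^{1/2},-t^{1/2}&(t^{1/2}z)_{p+1}(-t^{1/2}z)_p&(z)_{p+1}(-tz)_p\\
B'&1-z^2&1+tz&t^{1/2},0&t^{1/2},0&(t^{1/2}z)_{p+1}&(z)_{p+1}\\
D&1&1&\tau^{1/2},-\tau^{1/2}&t^{1/2},-t^{1/2}&(t^{1/2}z)_p(-t^{1/2}z)_p&(z)_{p+1}(-tz)_{p-1}\\
D'&1-z&1&\tau^{1/2},0&t^{1/2},0&(t^{1/2}z)_p&(z)_{p+1}\\
D''&1-z^2&1&0,0&0,0&1&(z)_{p+1}
\end{array}
\]

\begin{Rem}\label{Rem_rig}
For $p\geq0$ and the kinds of Definition \ref{Def_RC}, $\varphi_i(p,m)$ enumerates
the multisets of $m$ riggings by their sum, with one exception. In kind $D$, for
$i$ even, $\varphi_i(0;z)=(1+z)/(1-z)$. So $\varphi_i(0,m)=2$ for $m>0$, although
there is only one multiset.
\end{Rem}

For a partition $\nu$ with multiplicities $m_i$, we write
$g(\nu)=\prod_i[z^{m_i}]g_i(z)$, and similarly $\bar g(\nu)$. A superscript on
$g,\bar g,\varphi$ indicates the colour.

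\subsection{The operators}

We use plethystic notation for the power sums $\sP_s$. Thus $\sP_s[A]$ is additive
and multiplicative in $A$, and $\sP_s[M]=M^s$ for a monomial $M$. The alphabet
$\theta$ is defined by $\sP_s[\theta]=1/(1-t^s)$. On symmetric functions, let
$\Gamma_+(A)$ be the multiplication by $\exp\sum_s(1-t^s)\sP_s[A]\sP_s/s$, and let
$\Gamma_-(A)$ be the substitution $\sP_s\mapsto\sP_s-\sP_s[A]$. Then
\begin{equation}\label{comm}
\Gamma_-(A)\Gamma_+(A')=\Omega(AA')\Gamma_+(A')\Gamma_-(A),\qquad
\Omega(A)=\exp\sum_s(t^s-1)\sP_s[A]/s .
\end{equation}
Define
\[
H(v)=\Gamma_+(v)\Gamma_-(1/v),\qquad E(v)=\Gamma_+(\theta v)\Gamma_-(\theta/v).
\]
To an end with $f(z)=\exp\sum_sf_sz^s$ we attach the series
\[
\Psi=\exp\sum_s\Big(\frac{t^s-1}{2s}(\sP_s^2+\sP_{2s})+f_s\sP_s\Big).
\]
Let $\Psi\{A\}$ be its value at $\sP_s=-\sP_s[A]$. Since the exponent is quadratic,
\begin{equation}\label{refl}
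\Gamma_-(A)\Psi=\Psi\{A\}\Gamma_+(A)\Psi,\qquad
\Psi\{A+A'\}=\Psi\{A\}\Psi\{A'\}\Omega(AA').
\end{equation}
A bar on any of these objects indicates the same construction with $\tau$ and
$\bar f$ in place of $t$ and $f$. For a monomial $M$ we have
\begin{equation}\label{values}
\begin{gathered}
\Omega(M)=\frac{1-M}{1-tM},\qquad
\Omega(\theta M)=\Omega(\theta^2M)\,\bar\Omega(\bar\theta^2M)=1-M,\\
\Psi\{M\}=\frac{\omega(M)}{\pi(M)},\qquad
\Psi\{\theta M\}\,\bar\Psi\{\bar\theta M\}=\omega(M).
\end{gathered}
\end{equation}
In the last identity, the first terms of the two exponents contribute
$\mp t^sM^{2s}/s(1-t^{2s})$ and cancel. The remaining terms give
$(t^s\bar f_s-f_s)M^s/(1-t^s)$, which is the term of degree $s$ in $\log\omega(M)$.

Let $P_\nu=P_\nu(t^{1/2}X;\tau)$ be the Hall--Littlewood function with parameter
$\tau$ in the rescaled variables \cite{Mac}. Put $b_\nu=\prod_i(\tau;\tau)_{m_i}$ and
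$\langle P_\nu,P_\xi\rangle=\delta_{\nu\xi}/b_\nu$. For this form the adjoint of
$\sP_s$ is $\frac s{t^s-1}\partial/\partial\sP_s$, so $\Gamma_+(A)$ and $\Gamma_-(A)$
are adjoint. Write $d(\nu,\xi)=\hf\sum_i(k_i(\nu)-k_i(\xi))^2$, where the $k_i$ are
the column lengths.

\begin{lemma}\label{Lem_op}
Let $H_0$ be the constant term of $H(v)$. Then
\[
H_0P_\nu=t^{k_1(\nu)}P_\nu,\qquad
E(v)P_\nu=\frac1{b_\nu}\sum_\xi v^{|\xi|-|\nu|}\tau^{d(\nu,\xi)}P_\xi,\qquad
\Psi=\sum_\nu b_\nu g(\nu)P_\nu .
\]
\end{lemma}

\begin{proof}
The constant term of
$\exp\big(\sum_s\frac{1-\tau^{-s}}s\sP_sv^s\big)
\exp\big(-\sum_s(1-q^s)v^{-s}\partial/\partial\sP_s\big)$
acts on the Macdonald function $P_\nu(X;q,\tau)$ by
$1+(\tau-1)\sum_i(q^{\nu_i}-1)\tau^{-i}$; see \cite{FHHSY}. The case $q=0$ is the
first formula.

With $\mathsf n(\nu)=\sum_i\binom{k_i(\nu)}2$, Warnaar's identity \cite[Theorem 1.1]{W1} reads
\[
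\sum_{\xi,\nu}\tau^{\mathsf n(\xi)+\mathsf n(\nu)-\sum_ik_i(\xi)k_i(\nu)}P_\xi(X;\tau)P_\nu(Y;\tau)
=\prod_i\frac1{(1-X_i)(1-Y_i)}\prod_{i,j}\frac{1-X_iY_j}{1-\tau^{-1}X_iY_j}.
\]
When $Y$ is replaced by $\tau Y$, the right side becomes the image under $E(1)$ of
the Cauchy kernel
\[
\prod_{i,j}\frac{1-\tau X_iY_j}{1-X_iY_j}=\sum_\nu b_\nu P_\nu(X;\tau)P_\nu(Y;\tau).
\]
Comparing the coefficients of $P_\nu(Y;\tau)$ gives the second formula for $v=1$.
The general case follows by homogeneity.

Finally, \cite[Theorem 1.1]{W2}, with the Rogers--Szeg\H o polynomials written
through their generating function, states that
\[
\prod_i\frac{(1+\sa X_i)(1+\sbb X_i)}{1-X_i^2}\prod_{i<j}\frac{1-\tau X_iX_j}{1-X_iX_j}
=\sum_\nu b_\nu g(\nu)P_\nu(X;\tau).
\]
The left side becomes $\Psi$ when $X$ is replaced by $t^{1/2}X$.
\end{proof}

\subsection{The unrestricted fermionic sum}

Introduce variables $y_1,\ldots,y_r$. We form a list $v_1,\ldots,v_{l+r}$, the
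\emph{list of $\mu$}, as follows. For $a=r,r-1,\ldots,0$, write the $x_c$ with
$a_c(\mu)=a$ by increasing $c$, followed by $y_a$ if $a\geq1$. Put $V_c=H(v_c)$ and
$\theta_c=1$ if $v_c$ is one of the $x$, and $V_c=E(v_c)$ and $\theta_c=\theta$
otherwise. Let $u^{\deg}$ act by $u^k$ in degree $k$. Then
\[
\mathcal M=\langle\Psi_1,\ u^{\deg}V_1\cdots V_{l+r}\Psi_0\rangle
\]
is a power series in $uv_1$, the $v_{c+1}/v_c$ and $1/v_{l+r}$. All computations
below take place in this ring of power series.

Let $\cA$ be the constant term of $\mathcal M$ in $x_1,\ldots,x_l$. Let $\bar\cA$ be
the barred version of $\mathcal M$ in which the operators $H$ are omitted. Write
$\mathsf m(\nu)=u^{|\nu^r|}\prod_{b=1}^ry_b^{|\nu^b|-|\nu^{b-1}|}$. By Lemma
\ref{Lem_op}, for $r\geq1$,
\begin{equation}\label{Aexp}
\cA=\sum_\nu\mathsf m(\nu)\,\tau^{\cc(\nu)}\prod_at^{w_ak_1^a}g^a(\nu^a),\qquad
\bar\cA=\sum_\nu\mathsf m(\nu)\,t^{\cc(\nu)}\prod_a\bar g^a(\nu^a),
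\end{equation}
where $\nu$ runs over all $(r+1)$-tuples of partitions. For $r=0$, if $g$ and $g'$
belong to the two ends,
\begin{equation}\label{Azero}
\cA=\sum_\nu u^{|\nu|}t^{lk_1(\nu)}b_\nu g(\nu)g'(\nu),
\end{equation}
and $\bar\cA$ is the barred version of this with $l=0$. We define $N(\lambda,\mu)$ as
the coefficient of $u^{n_r}\prod_by_b^{n_b-n_{b-1}}$ in $\cA\bar\cA$.

\begin{lemma}\label{Lem_fact}
For $r\geq1$ we have
$N(\lambda,\mu)=\sum_\nu t^{\cc(\nu)}\prod_{a,i}\varphi_i^a(p_i^a,m_i^a)$, the sum
being over all configurations, admissible or not.
\end{lemma}

\begin{proof}
Expand each factor $g_i(t^pz)\bar g_i(z)$. This splits the strings of $\nu$ into
two tuples $\nu'$ and $\nu''$, whose column lengths add up to those of $\nu$. Let
$\cc(\cdot,\cdot)$ be the symmetric bilinear form in the column lengths with
$\cc(\nu,\nu)=\cc(\nu)$. Summation by parts gives
\[
\sum_{a,i}p_i^am_i^a(\nu')=\sum_aw_ak_1^a(\nu')-2\cc(\nu,\nu').
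\]
Since $\cc(\nu)-2\cc(\nu,\nu')=\cc(\nu'')-\cc(\nu')$, we obtain the product of the
terms of (\ref{Aexp}) indexed by $\nu'$ and $\nu''$.
\end{proof}

\subsection{Comparison with the Kostka--Foulkes polynomials}

Put
\[
S(\lambda,\mu)=\sum_{\tilde\lambda}\pm K^\circ_{\tilde\lambda\mu}(t).
\]
Here $\tilde\lambda$ runs over the distinct images of $\lambda$ under the group
generated by the $\sigma_j$ with $X_j=D$, and each reflection at an end of kind
$D''$ contributes a sign $-1$. Let $\lambda^{(n)}$ be the translate of $\lambda$ by a
multiple of $\delta$ such that $\delta$ has coefficient $n/2$ in $\lambda^{(n)}-\mu$.

\begin{Prop}\label{Prop_NS}
There is a series $F(u)\in\mathbb K[[u]]$, depending only on the kinds of the two
ends, such that
\[
\sum_{n\in\Z}N(\lambda^{(n)},\mu)u^n=F(u)\sum_{n\in\Z}S(\lambda^{(n)},\mu)u^n .
\]
For $l=0$ (no variable $x$, all $w_a=0$ and all $n_a=n$) and $r\geq3$, the left side
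equals $F(u)$.
\end{Prop}

\begin{proof}
\emph{Step 1: a product formula.} Put
$U(A,A')=\langle\Psi_1,u^{\deg}\Gamma_+(A)\Gamma_-(A')\Psi_0\rangle$ and
$\Upsilon=U(0,0)$. By (\ref{refl}) and adjunction,
\[
U(A,A')=\Psi_0\{A'\}U(A+A',0),\qquad U(A,0)=\Psi_1\{uA\}U(0,u^2A).
\]
Iterating, we get
\[
U(A,A')=\Upsilon\,\Psi_0\{A'\}\prod_{k\geq0}\Psi_1\{u^{2k+1}(A+A')\}\,\Psi_0\{u^{2k+2}(A+A')\}.
\]
Move the $\Gamma_-$ to the right in $\mathcal M$ by (\ref{comm}), and apply this with
$A=\sum\theta_cv_c$ and $A'=\sum\theta_c/v_c$. By (\ref{refl}),
\[
\mathcal M=\Upsilon\prod_{c<d}\ \prod_{M\in\cR(v_c,v_d)}\Omega(\theta_c\theta_dM)\
\prod_c\Big(\prod_{k\geq1}\Omega(\theta_c^2u^{2k})\prod_{j=0,1}\ \prod_{M\in\cR_j(v_c)}\Psi_j\{\theta_cM\}\Big).
\]
There is a similar formula for $\bar\cA$. Multiplying the two and using
(\ref{values}), we find
\begin{equation}\label{prod}
\mathcal M\bar\cA=\Upsilon\bar\Upsilon\,\Delta\,\sum_\beta(-1)^{\beta_1+\cdots+\beta_l}\wp^\circ(\beta)\ee^{-\beta},
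\end{equation}
where the sign comes from $\pi(z)=1+tz$ in type $B$, and
\[
\Delta=(u^2;u^2)_\infty^{l+r}\prod_{c<d}\ \prod_{M\in\cR(v_c,v_d)}(1-M)\
\prod_{c,j}\ \prod_{M\in\cR_j(v_c)}\omega_j(M).
\]

\emph{Step 2: the denominator identity.} Consider the affine algebra of rank $l+r$
in the variables $v_c$ whose end $j$ has type $D,B,C$ according as
$\deg\omega_j=0,1,2$. Let $\hat\rho$ be its Weyl vector. Let $\widehat W_{l+r}$ be
the group generated by the permutations of the coordinates and by the two
reflections $\sigma_0,\sigma_1$. Let $\epsilon$ be its character which is $-1$ on the
transpositions and takes on $\sigma_j$ the leading coefficient of $\omega_j$. The
Weyl--Kac denominator identity \cite[\S10.4]{Kac} gives
\begin{equation}\label{den}
\Delta=c(u)\sum_{\gamma=w\hat\rho\,\in\,\widehat W_{l+r}\hat\rho}\epsilon(w)\ee^{\gamma-\hat\rho}.
\end{equation}
The factor $c(u)$ corrects the imaginary multiplicities:
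\begin{equation}\label{cu}
c(u)=\begin{cases}
1/(\eta_0\eta_1u;u^2)_\infty&\text{if }\omega_j=1+\eta_jz\text{ with }\eta_j=\pm1\text{ for }j=0,1,\\
(u^2;u^4)_\infty&\text{if }\{\omega_0,\omega_1\}=\{1,1-z^2\},\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, if $\omega_j=1$ then $\sigma_j$ fixes $\hat\rho$, so the orbit is that of the
Weyl group. The case $\omega_j=1+z$ follows from the case $1-z$ by changing the sign
of $1/v_{l+r}$ (for $j=0$) or of $uv_1$ (for $j=1$) among the generators of our ring.

\emph{Step 3: extraction of the coefficient.} The coordinate of $\hat\rho$ at a
variable is $\hf\deg\omega_0$ plus the number of variables after it in the list of
$\mu$. So its coordinates at $x_1,\ldots,x_l$ are those of $\mu+\rho$, and
$(\hat\rho,\delta)=(\mu+\rho,\delta)$. Let $\gamma^\lambda$ be the permutation of
$\hat\rho$ defined in the same way from the list of $\lambda$. This permutation has
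sign $(-1)^{\sum(\lambda_c-\mu_c)}$, and
\[
\ee^{\gamma^\lambda-\hat\rho}=\prod_cx_c^{\lambda_c-\mu_c}\prod_by_b^{n_b-n_{b-1}}.
\]
The group $\widehat W_{l+r}$ permutes the coordinates and acts on each of them by the
dihedral group generated by $s\mapsto-s$ and $s\mapsto(\hat\rho,\delta)-s$. The
coordinates of $\hat\rho$ lie in distinct dihedral orbits. Moreover an element of
$\widehat W_{l+r}\hat\rho$ is determined by its coordinates, since its norm is fixed.
Hence the elements with the same $y$-coordinates as $\gamma^\lambda$ form its orbit
under the subgroup $\widehat W_l$ acting on the $x$-coordinates.

By (\ref{prod}) and (\ref{den}), the left side of the proposition is therefore
$\Upsilon\bar\Upsilon c(u)$ times the series whose coefficient of $u^n$ is
\[
\sum_{\gamma=w(\lambda^{(n)}+\rho)\,\in\,\widehat W_l(\lambda^{(n)}+\rho)}
(-1)^{\sum_c(\gamma_c-\lambda_c-\rho_c)}\epsilon(w)\,\wp^\circ(\gamma-\mu-\rho).
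\]
The reflection $\sigma_j$ changes $\sum_c\gamma_c$ by $\pm2(\gamma,\zeta_j)$, which has
the parity of $\deg\omega_j$. So the total sign is the character which is $-1$ on the
transpositions and takes on $\sigma_j$ the leading coefficient of $\omega_j(-z)$. This
coefficient is $-1$ in kinds $C,B,B',D''$ and $+1$ in kinds $D,D'$. The group
$\widehat W_l$ is the semidirect product of $W$ and the group generated by the
$\sigma_j$ with $X_j=D$, and these $\sigma_j$ fix $\rho$. Thus the sum is
$S(\lambda^{(n)},\mu)$, and we can take $F=\Upsilon\bar\Upsilon c$. For $l=0$ only
$\gamma=\hat\rho$ contributes.
\end{proof}

\section{Elimination of the negative vacancy numbers}

\subsection{Paths for a single colour}

Fix a kind, an integer $w\geq0$ and integers $0\leq d_i\leq L_i$ for $i\geq1$, almost
all zero. A \emph{path} is an eventually constant sequence of integers
$p_0=w,p_1,p_2,\ldots$ Its weight is
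\[
\prod_{i\geq1}t^{\frac12(p_i-p_{i-1})^2-d_ip_i}\varphi_i(p_i,m_i),\qquad
m_i=p_{i-1}-2p_i+p_{i+1}+L_i .
\]
It vanishes unless all $m_i\geq0$. Let $\mathcal N(p)$ be the total weight of the paths
with limit $p$.

\begin{lemma}\label{Lem_sym}
We have $\sum_p\mathcal N(p)z^{-p}=\omega(z)G(z)$, where $G$ is a Laurent polynomial
with $G(1/z)=G(z)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem_op}, the coefficient of $P_\xi$ in $E(1/z)\Psi$ is
\[
A_\xi(z)=\sum_\nu z^{|\nu|-|\xi|}\tau^{d(\nu,\xi)}g(\nu).
\]
By (\ref{refl}), $E(1/z)\Psi=\Psi\{\theta z\}\Gamma_+(\theta z+\theta/z)\Psi$. So $A_\xi$
is $\Psi\{\theta z\}$ times a Laurent polynomial invariant under $z\mapsto1/z$. The same
holds with bars. By (\ref{values}), every product $A_{\xi'}\bar A_{\xi''}$ thus has the
required form.

The paths with all $m_i\geq0$ correspond to the partitions $\nu$ with multiplicities
$m_i$. Let $\xi'$ and $\xi''$ have multiplicities $d_i+w\delta_{i1}$ and $L_i-d_i$. Then
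\[
p_i=\sum_{h\leq i}\big(k_h(\xi')+k_h(\xi'')-k_h(\nu)\big)\qquad(i\geq1).
\]
Split $\nu$ into $\nu'$ and $\nu''$ as in Lemma \ref{Lem_fact}. Summation by parts gives
\[
\sum_i\Big(\hf(p_i-p_{i-1})^2+p_i\big(m_i(\nu')-d_i\big)\Big)
=\hf w^2-d(\nu',\xi')+d(\nu'',\xi'').
\]
Hence $\sum_p\mathcal N(p)z^{-p}=t^{w^2/2}A_{\xi'}\bar A_{\xi''}$.
\end{proof}

We also need truncated sums. Put $d_0=L_0=0$ and $Z_0(p,v)=\delta_{pw}$, and define
\begin{equation}\label{rec}
Z_{j+1}(p,v)=\sum_{p'}t^{\frac12(p-p')^2-d_jp'}\varphi_{j+1}(p,p'-2p+v)\,Z_j(p',p+L_j).
\end{equation}
Thus $t^{-d_jp_j}Z_j(p_j,p_{j+1}+L_j)$ is the sum, over $p_1,\ldots,p_{j-1}$, of the
product of the first $j$ factors of the weight. This sum is finite, and $Z_j$ depends
only on $w$ and on the $L_i,d_i$ with $i<j$.

\begin{lemma}\label{Lem_van}
Let $j\geq0$ and $p<0\leq v$. Then $Z_j(p,v)=0$, unless the kind is $D$, $j$ is odd and
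$v=0$. In that case $t^{p^2/2}Z_j(p,0)=(-1)^pZ_j(0,0)$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Let $j\geq1$ and $J=j+1$. We are free to choose the data from
the index $j$ on. Take $L_j\geq0$ arbitrary, $d_j=0$, $(L_J,d_J)=(L,d)$ and $L_i=0$ for
$i>J$. From the index $J$ on, a path of nonzero weight is convex. So it decreases
strictly until it reaches its limit, and then stays there.

\emph{Kinds $C,B',D''$.} Here $\mathcal N(-1)=0$ by Lemma \ref{Lem_sym}, and
$\varphi_i(-1;z)=1$. A path which first reaches its limit $-1$ at an index $i>J$ has
$m_i>0$, hence weight zero. So $Z_J(-1,L-1)=0$. By (\ref{rec}) this means
$Z_j(-1-L,L_j-1)=0$, for all $L,L_j\geq0$.

\emph{Kinds $B,D'$.} Here $\omega=1+\eta z$, so $\mathcal N(0)-\eta\mathcal N(-1)=0$. By
the table there are constants $\gamma_i$ with
\[
\varphi_i(-1;z)=1+\gamma_iz,\qquad1/\varphi_i(0;z)=1-\eta t^{1/2}\gamma_{i+1}z .
\]
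Consider a path of nonzero weight with limit $0$ or $-1$ and with $p_J\geq0$. It has a
first index $i\geq J$ with $p_i=0$, and it continues by $0,0,\ldots$ or by
$-1,-1,\ldots$ Put $s=p_{i-1}+L_i$. In $\mathcal N(0)-\eta\mathcal N(-1)$, these two
continuations contribute a common factor times
\[
\varphi_i(0,s)-\eta t^{1/2}\gamma_{i+1}\varphi_i(0,s-1)=\delta_{s0}.
\]
This vanishes unless $i=J$ and $p_j=-L$. Adding the paths with $p_J=-1$, we get
\[
t^{L^2/2}Z_j(-L,L_j)=\eta t^dZ_J(-1,L-1).
\]
For $L\geq1$ this holds with $d=0$ and with $d=1$, so both sides vanish.

\emph{Kind $D$.} Here $\mathcal N(1)=\mathcal N(-1)$, and
\[
\begin{array}{lll}
i\text{ odd:}&\varphi_i(-1;z)=1-\tau z^2,&1/\varphi_i(1;z)=1-tz^2,\qquad\varphi_i(0;z)=1,\\
i\text{ even:}&\varphi_i(-1;z)=(1+z)(1+\tau z),&1/\varphi_i(1;z)=(1-z)(1-tz).
\end{array}
\]
Consider a path of nonzero weight with limit $\pm1$ and with $p_J\geq1$. These values
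show that it has a first index $i\geq J$ with $p_i=1$. It continues by $1,1,\ldots$, by
$-1,-1,\ldots$ or, if $i$ is even, by $0,-1,-1,\ldots$ Put $s=p_{i-1}-1+L_i$. In
$\mathcal N(1)-\mathcal N(-1)$, these continuations contribute a common factor times
\[
\begin{array}{ll}
\varphi_i(1,s)-t\varphi_i(1,s-2)&\text{if $i$ is odd},\\[2pt]
\varphi_i(1,s)+t\varphi_i(1,s-2)-(1+t)\varphi_i(1,s-1)&\text{if $i$ is even}.
\end{array}
\]
Both expressions equal $\delta_{s0}$. Adding the paths with $p_J=0$ or $-1$, we get
\[
t^{L^2/2-d}Z_j(1-L,1+L_j)=t^{1/2}\varphi_{J+1}(-1,1)Z_J(0,L-1)+t^dZ_J(-1,L-1).
\]
For $L\geq2$ this holds with $d=0,1,2$, so the three terms vanish. The first one gives
the claim for $v\geq1$. If $j$ is even, then $\varphi_{J+1}(-1,1)\neq0$, and
$Z_J(0,L-1)$ is a nonzero multiple of $Z_j(1-L,L_j)$ by (\ref{rec}). This gives the claim
for $v=0$.

Finally let $j$ be odd, and put $Y(p)=t^{p^2/2}Z_j(p,0)$. We have just proved that
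$Z_{j+1}(-1,v)=0$ for $v\geq0$ and any data. Expand this by (\ref{rec}) with $L_j=1$,
first with $d_j=0$ and then with $d_j=1$. For $p\leq0$ we obtain
\[
Y(p-2)+(1+t)Y(p-1)+tY(p)=0=Y(p-2)+(1+\tau)Y(p-1)+\tau Y(p).
\]
Hence $Y(p-1)=-Y(p)$.
\end{proof}

\subsection{The restricted fermionic sum}

Let $a$ be an end of kind $D$ and let $i$ be even. To \emph{correct} the factor
$\varphi_i^a(p_i^a,m_i^a)$ of a configuration means to replace it by $1$ if
$p_{i-1}^a=p_i^a=0$. Correcting any other factor leaves it unchanged.

\begin{Prop}\label{Prop_MN}
Assume $r\geq1$, and $r\geq2$ if $l=0$. The sum in Lemma \ref{Lem_fact} does not change
if we restrict it to the admissible configurations and correct all its factors.
\end{Prop}

\begin{proof}
Let $\Sigma_j$ be the sum over the configurations with $p_i^a\geq0$ for all $a$ and all
$i>j$, the factors of length $i\geq j+2$ being corrected. For $j$ large
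$\Sigma_j=N(\lambda,\mu)$, and $\Sigma_0$ is the restricted sum. Let $j\geq1$. We pass
from $\Sigma_j$ to $\Sigma_{j-1}$ one colour at a time, taking first $0$, then $r$, then
the inner colours. At the colour $a$ we impose $p_j^a\geq0$ and correct the factor of
length $j+1$. We show that no step changes the sum.

Group together the configurations with the same $\nu^b$ for $b\neq a$ and the same
$k_i^a$ for $i>j$. On a group, all the vacancy numbers of index $i\geq j$ are constant.
So the conditions and corrections already made are constant too. Write $p_i=p_i^a$ and
$L_i=\sum_{b\sim a}m_i^b$. The group is parametrized by $p_1,\ldots,p_{j-1}$.

Suppose that $a$ is an end, with neighbour $b$. By (\ref{conv}),
$m_i^a=p_{i-1}-2p_i+p_{i+1}+L_i$. The part of $\cc(\nu)$ which involves $\nu^a$ is
$\hf\sum_i(p_i-p_{i-1})^2$. As $p_i^b+p_i$ does not depend on $\nu^a$, the factor of
colour $b$ and length $i<j$ is a polynomial in $t^{-p_i}$ of degree at most $L_i$, whose
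coefficients do not depend on $\nu^a$. So the sum over the group is a linear combination
of sums $Z_j(p_j,p_{j+1}+L_j)$, for $w=w_a$ and various $0\leq d_i\leq L_i$.

If $a$ is inner, then $2m_i^a=p_{i-1}-2p_i+p_{i+1}+L_i$. The varying part of $\cc(\nu)$
is $\frac14\sum_i(p_i-p_{i-1})^2$, and $p_i^b+p_i/2$ does not depend on $\nu^a$ for
$b\sim a$. So the same conclusion holds for the kind $C$, with $t^{1/2}$ in place of $t$.

Since $p_{j+1}\geq0$, Lemma \ref{Lem_van} shows that the groups with $p_j<0$ contribute
nothing. This completes the step, unless $a$ has kind $D$, $j$ is odd and $p_{j+1}=0$.
There are then two cases.

If $L_j>0$, the groups with $p_j<0$ still contribute nothing. Neither do those with
$p_j=0$, because $Z_j(0,L_j)$ is a multiple of $Z_{j-1}(-L_j,L_{j-1})=0$. So the
correction has no effect.

If $L_j=0$, we merge the groups with $p_j\leq0$ which differ only in $k_{j+1}^a$. The
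factor of colour $b$ and length $j$ equals $1$ on all of them. The colour $b$ has already
been treated only if $r=1$. In that case $p_j^b=l-p_j>0$, so the earlier conditions and
corrections are still constant. Put $v=p_{j+2}+L_{j+1}\geq0$. By Lemma \ref{Lem_van} and
Remark \ref{Rem_rig},
\[
\sum_{p\leq0}t^{p^2/2}Z_j(p,0)\varphi_{j+1}(0,p+v)
=Z_j(0,0)\sum_{p=-v}^0(-1)^p\varphi_{j+1}(0,p+v)=Z_j(0,0).
\]
This is the contribution of the group $p_j=0$ with its factor of length $j+1$ corrected.
\end{proof}

We can now identify the series $F$. It is the generating series at level zero.

\begin{lemma}\label{Lem_F}
The series $F(u)$ depends only on the types of the ends, and
\[
1/F(u)=\begin{cases}
(u^2;u^2)_\infty&\text{for }(B,D),\ (C,C),\ (D,D),\\
(u^2;u^2)_\infty(tu;u^2)_\infty&\text{for }(B,B),\\
(u^4;u^4)_\infty(tu^2;u^4)_\infty&\text{for }(B,C),\\
(u^4;u^4)_\infty&\text{for }(D,C).
\end{cases}
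\]
\end{lemma}

\begin{proof}
Apply Propositions \ref{Prop_NS} and \ref{Prop_MN} with $l=0$ and $r=3$. In an admissible
configuration all the vacancy numbers vanish. So the $\nu^a$ are equal, $\cc(\nu)=0$ and
the inner factors are $1$. The corrected factors at an end have the following generating
series.
\[
\begin{array}{c|ccc}
\text{type}&C&B&D\\\hline
i\text{ odd}&1/(1-z^2)&1/(1-t^{1/2}z)&1\\
i\text{ even}&1/(1-z^2)&1/(1-z)&1/(1-z)
\end{array}
\]
Multiply the series of the two ends coefficient by coefficient, set $z=u^i$ and take the
product over $i$.
\end{proof}

\section{A combinatorial formula for the Kostka--Foulkes polynomials}

We return to the setting of \S\ref{sub_conf}. Until \S\ref{sub_low} we assume $r\geq1$.

\subsection{The series of all rigged configurations}

Put $\Pi(u)=(u^4;u^4)_\infty(tu^2;u^4)_\infty$ for $(B,C)$ and $(D,C)$, and
$\Pi(u)=(u^2;u^2)_\infty$ in the other four cases. Below, $k$ has the same range as in
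the definition of $\mathbf K$.

\begin{Prop}\label{Prop_all}
We have
$\displaystyle\sum_ku^{2k}\sum_{R\in\RC(\lambda+k\delta,\mu)}t^{\ch(R)}=\mathbf K/\Pi(u)$.
\end{Prop}

\begin{proof}
By (\ref{KK}) and Lemma \ref{Lem_F}, $\mathbf K/\Pi=F\mathbf K^\circ$. We first express
$K^\circ_{\lambda\mu}$ through the sums $S$.

If $X_j=D$, every root has an even coefficient on $\zeta_j$ in the basis formed by
$\zeta_0,\zeta_1$ and the $\eps_c-\eps_{c+1}$. In kind $D'$, applying $\sigma_j$ to
$\lambda$ changes the coefficient of $\zeta_j$ in $\lambda-\mu$ by an odd integer. So the
images of $\lambda$ which involve such a reflection contribute $0$ to $S(\lambda^+,\mu)$.

Let $\mathcal J$ be the set of ends of kind $D$ with $(\lambda,\zeta_j)\neq0$, and let
$s_j$ be the sign of $(\lambda,\zeta_j)$. Let $\mathcal J'$ be the set of $j\in\mathcal J$
with $(\mu,\zeta_j)\neq0$. For $j\in\mathcal J\setminus\mathcal J'$ the automorphism
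$\sigma_j$ fixes $\mu$, so $K^\circ_{\sigma_j\tilde\lambda,\mu}=K^\circ_{\tilde\lambda\mu}$
for every $\tilde\lambda$. For $I\subset\mathcal J'$, let $S^I$ and $N^I$ denote
$S(\lambda^+,\mu)$ and $N(\lambda^+,\mu)$ when the ends in $I$ are declared of kind $D''$.
Then
\[
K^\circ_{\lambda\mu}=2^{-|\mathcal J|}\sum_{I\subset\mathcal J'}\Big(\prod_{j\in I}s_j\Big)S^I .
\]
The series $F$ does not depend on $I$, and it is a series in $u^2$ except for $(B,B)$. By
Proposition \ref{Prop_NS}, it therefore suffices to prove that, for every $\lambda$,
\begin{equation}\label{goal}
\sum_{R\in\RC(\lambda,\mu)}t^{\ch(R)}=2^{-|\mathcal J|}\sum_{I\subset\mathcal J'}\Big(\prod_{j\in I}s_j\Big)N^I .
\end{equation}

At an end $a$ of kind $D$, the condition $p_{i-1}^a>0=p_i^a$ forces $m_i^a>0$ by
(\ref{conv}); riggings then exist only if $i$ is even. So by Proposition \ref{Prop_MN} and
Remark \ref{Rem_rig}, $N^\emptyset$ is the sum of $t^{\ch}$ over the admissible
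configurations with riggings but without signs, with a factor $2$ for each \emph{finite}
run at an end of kind $D$.

We claim that $N^I$ is the part of this sum in which the ends in $I$ have no run. An end
$a\in I$ with neighbour $b$ has no run exactly when $\nu^a=\nu^b$. It then has one choice
of riggings if all the parts of $\nu^a$ are even, and none otherwise. If $r-|I|\geq1$,
deleting the colours in $I$ turns their neighbours into ends of kind $D''$, without
changing $\cc$ or the remaining vacancy numbers. The claim then follows from Proposition
\ref{Prop_MN}. If $r=|I|$, one colour $b$ remains, and all its vacancy numbers equal $l$.
The part in question is the coefficient of $u^n$ in
$\prod_{i\text{ even}}\varphi_i^b(l;u^i)$. This product is $\cA\bar\cA$ by (\ref{Azero}),
because in kind $D''$ the number $b_\nu g(\nu)$ is $1$ if all the parts of $\nu$ are even
and $0$ otherwise. This proves the claim.

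Now take a configuration with riggings, and an end $j$ of kind $D$ having $\varrho$ runs.
If $j\notin\mathcal J$, the last run is infinite, and this end contributes a factor
$2^{\varrho-1}$ on the right side of (\ref{goal}). If $j\in\mathcal J$, all the runs are
finite, and $\varrho=0$ is possible only for $j\in\mathcal J'$. The factor is then
$\hf(2^\varrho+s_j\delta_{\varrho0})$. In both cases it is the number of choices of signs
allowed by Definition \ref{Def_RC}.
\end{proof}

\subsection{The peeling procedure}

Given a rigged configuration $R$, delete one of the periods it contains, and repeat as
long as possible. The number of strings decreases, so we reach an aperiodic rigged
configuration $R^\circ$. The next statement shows that the order of the deletions is
irrelevant.

\begin{Prop}\label{Prop_peel}
The maps $T_i$ commute. Every rigged configuration can be written in a unique way as
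$\prod_iT_i^{e_i}(R^\circ)$, with $R^\circ$ aperiodic and $e_i\geq0$.
\end{Prop}

\begin{proof}
The strings added by $T_i$ depend only on the vacancy numbers of index $i$, and $T_i$
changes no other vacancy number. So the $T_i$ commute. We claim that, for $i\neq i'$, $R$
contains a period of length $i$ if and only if $T_{i'}R$ does. This is clear except for
$(D,C)$, which we now consider.

Let $i$ be odd. Under (\ref{bent}), the identity (\ref{conv}) gives
$m_h^0\geq\cdots\geq m_h^{a-1}>m_h^a$ for $h=i\pm1\geq1$. So the strings of lengths
$i\pm1$ of the bent period are automatically present. Hence the existence of a period of
length $i$ depends only on the strings of length $i$, the vacancy numbers of indices
$i-1,i,i+1$, and the sign of the run $\{i\}$. None of these is changed by $T_{i'}$.

Let $i$ be even. The strings of length $i$ change only if $T_{i'}$ adds a bent period, at
$a$ say, with $i'=i\pm1$. Then $p_i^b=0$ for $b<a$, and $m_i^0\geq\cdots\geq m_i^a$ by
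(\ref{conv}), both in $R$ and in $T_{i'}R$. So the existence of a period of length $i$
depends only on the strings of length $i$ in the colours $b\geq a$, which are unchanged.
This proves the claim.

Existence of the decomposition follows from Lemma \ref{Lem_T}. In any such decomposition,
$\prod_{i'\neq i}T_{i'}^{e_{i'}}(R^\circ)$ is not in the image of $T_i$, by the claim. As
$T_i$ is injective, $e_i$ is the largest $e$ such that $R$ lies in the image of $T_i^e$.
So the $e_i$ are unique, and then so is $R^\circ$.
\end{proof}

By Lemma \ref{Lem_T} and Proposition \ref{Prop_peel}, the generating series of all rigged
configurations is that of the aperiodic ones divided by $\Pi(u)$. Comparison with
Proposition \ref{Prop_all} proves our main result.

\begin{Th}\label{Th_main}
Let $\mathfrak g$ be of type $B_l^{(1)}$, $C_l^{(1)}$, $D_l^{(1)}$, $A_{2l}^{(2)}$,
$A_{2l-1}^{(2)}$ or $D_{l+1}^{(2)}$. Let $\lambda,\mu$ be dominant weights as in
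\S\ref{sub_conf}. Assume $r\geq1$, which is automatic when $(\mu,\delta)\geq3$. Then
\[
K_{\lambda\mu}(t)=\sum_{\substack{R\in\RC(\lambda,\mu)\\R\text{ aperiodic}}}t^{\ch(R)} .
\]
\end{Th}

For instance, the polynomials of Example \ref{Exa} are the corresponding
$K_{\lambda\mu}(t)$. In the first one we recognize the degrees $2,4,\ldots,2l-2,l$ of the
Weyl group of type $D_l$.

\subsection{The lowest levels}\label{sub_low}

Assume finally $r=0$. Then $(\mu,\delta)\in\{1,2\}$, and one of the ends has kind $B'$ or
$D'$. Let $\sa,0$ be its parameters in the table of Section 3, and let $\sa',\sbb'$ be
those of the other end. Together with (\ref{KK}) and (\ref{cu}), the following
proposition gives $K_{\lambda\mu}(t)$ in this case.

\begin{Prop}\label{Prop_low}
If $r=0$, then $K^\circ_{\lambda\mu}(t)$ is the coefficient of $u^n$ in
\[
\frac1{c(u)}\prod_{i\text{ odd}}\frac1{(t\sa\sa'u^i)_l\,(t\sa\sbb'u^i)_l}
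\prod_{i\text{ even}}\frac1{(tu^i)_l\,(t\sa'\sbb'u^i)_l},
\]
where $i$ runs over the positive integers.
\end{Prop}

\begin{proof}
At an end of kind $D$ we have $(\lambda,\zeta_j)=0$. So the parity argument of Proposition
\ref{Prop_all} gives $S(\lambda^+,\mu)=K^\circ_{\lambda\mu}$. As $\bar\cA=\bar\Upsilon$, the
proof of Proposition \ref{Prop_NS} shows that this is the coefficient of $u^n$ in
$\cA/(c(u)\Upsilon)$. For the first end, $b_\nu g(\nu)$ is $\sa$ raised to the number of
odd parts of $\nu$. By (\ref{Azero}),
\[
\cA=\prod_{i\text{ odd}}g_i'(\sa t^lu^i)\prod_{i\text{ even}}g_i'(t^lu^i),
\]
and $\Upsilon$ is the same product with $l=0$. Their quotient is the stated product.
\end{proof}

\begin{Rem}
For the basic module of $D_l^{(1)}$ the kinds are $D$ and $D'$. The product reduces to
$\prod_{k\geq1}\prod_d(1-t^du^{2k})^{-1}$, where $d$ runs over $2,4,\ldots,2l-2,l$. This
agrees with the formula of Viswanath \cite{V1}.
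\end{Rem}

\end{document}
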